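# A short proof of the stable convergence theorem for inner functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ivrii proved that inner functions with derivative in the Nevanlinna class converge stably exactly when their critical structures converge in the Korenblum topology. He proved the same for nearly maximal solutions of the Gauss curvature equation. We give a short proof of both statements using classical linear potential theory. The Roberts decomposition and the iterated Perron hulls of the original proof are replaced by one dyadic stopping time and the fact that a minimum of Green potentials is a Green potential.

## 1. Introduction

### 1.1. The theorem

Let $\mathbb D$ be the unit disk, $\mathbb T$ the unit circle, and $dA$ area measure. Let $m$ be normalized length on $\mathbb T$. Write $|I|=m(I)$, $y(z)=1-|z|$ and $\hat z=z/|z|$. Let $M$ be the set of finite positive measures on $\overline{\mathbb D}$, and let $\|\omega\|$ denote total mass. Weak convergence in $M$ is tested against $C(\overline{\mathbb D})$. The constants in $\lesssim$ and $\asymp$ are absolute.

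A *Beurling–Carleson set* is a nonempty closed set $E\subset\mathbb T$ of measure zero whose complementary arcs $J$ satisfy
$$\kappa(E):=\sum_J|J|\log\frac1{|J|}<\infty .$$
For such sets, $E_n\to E$ means Hausdorff convergence together with $\kappa(E_n)\to\kappa(E)$. The *Korenblum star* of $E$ is
$$K_E=B(0,1/\sqrt2)\cup\{z\in\overline{\mathbb D}: y(z)\ge \operatorname{dist}(\hat z,E)\}.$$
Let $M_{BC}$ consist of those $\omega\in M$ for which $\omega|_{\mathbb T}$ is carried by countably many Beurling–Carleson sets. As in [1, §1.1], $\omega_n\to\omega$ in the *Korenblum topology* if $\omega_n\to\omega$ weakly and, for every $\varepsilon>0$, there are Beurling–Carleson sets $E_n\to E$ with
$$\omega_n(\overline{\mathbb D}\setminus K_{E_n})<\varepsilon\quad\text{for all large }n.$$

Put $u_{\mathbb D}=-\log(1-|z|^2)$. A function $w$ on $\mathbb D$ has *trace* $\mu$ if $w(r\zeta)\,dm(\zeta)\to\mu$ weakly as $r\to1$. A *nearly maximal solution with data* $\omega\in M$ is a subharmonic function $u$ such that
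$$\Delta u=4e^{2u}+2\pi\,\frac{\omega|_{\mathbb D}}{y}\ \text{ as distributions},\qquad u_{\mathbb D}-u\ \text{ has trace }\ \omega|_{\mathbb T}.$$
Such solutions *converge stably* if they converge as distributions and their data converge weakly.

**Theorem A** ([1, Theorem 1.4]). *The map $u\mapsto\omega$ is a bijection from the nearly maximal solutions onto $M_{BC}$. Moreover, $u_n\to u$ stably if and only if $\omega_n\to\omega$ in the Korenblum topology.*

Let $\mathscr J$ be the set of nonconstant inner functions $F$ with $F'$ in the Nevanlinna class. By Ahern and Clark [3], $F'=\operatorname{Inn}F'\cdot\operatorname{Out}F'$ is the product of an inner and an outer function. We normalize $\operatorname{Out}F'(0)>0$. The *critical structure* of $F$ is
$$\omega_F=\sum_{F'(a)=0}(1-|a|)\,\delta_a+\sigma,$$
where zeros are counted with multiplicity and $\sigma$ is the singular measure of $\operatorname{Inn}F'$. It is unchanged by post-composition with $\operatorname{Aut}(\mathbb D)$, which multiplies $F'$ by an outer function.

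We say $F_n\to F$ *stably* if $F_n\to F$, $\operatorname{Inn}F_n'\to\operatorname{Inn}F'$ and $\operatorname{Out}F_n'\to\operatorname{Out}F'$ locally uniformly. Classes in $\mathscr J/\operatorname{Aut}(\mathbb D)$ converge stably if suitable representatives do. As in [1], the topologies are specified by their convergent sequences.

**Theorem B** ([1, Theorem 1.2]). *The map $F\mapsto\omega_F$ is a homeomorphism from $\mathscr J/\operatorname{Aut}(\mathbb D)$, with stable convergence, onto its image in $M_{BC}$, with the Korenblum topology.*

### 1.2. Previous work

Both theorems are due to Ivrii [1], and I know of no later proof. His argument builds on the classification of critical structures in [2] and on a Perron method for the curvature equation. The harder implication is that stable convergence forces Korenblum convergence. To prove it, he:

- splits a sequence of measures into concentrating and diffuse parts;
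- extends the Roberts decomposition [4] to the closed disk;
- estimates an iterated Perron hull, using radial barriers computed in [2].

Two later papers treat related questions for a single measure. Ivrii and Nicolau [5, §4] use a dyadic stopping time to find Beurling–Carleson sets carrying a singular measure. They assume an area condition on the level sets of its Poisson integral. Here only the smaller function $u_{\mathbb D}-u$ is controlled in that way. For power nonlinearities, Fang and He [6] compare these two functions by the Fatou–Naïm–Doob theorem, which is not uniform along sequences.

### 1.3. What is new

The contribution is the proof. To each solution we attach the finite measure
$$\tau\asymp\min(u_{\mathbb D}-u,\,1)\,\frac{dA}{y}.$$
For weakly convergent data, we show that both kinds of convergence mean that no mass of $\tau_n$ escapes to the circle.

The new step is Section 4. It proves the harder implication by reading the sets $E_n$ directly from $\tau_n$, with an explicit bound (9) for the mass outside the star. None of the three steps listed above is needed, nor is the Perron method or any result of [1] or [2].

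Several ideas are borrowed. Equation (3) appears in [1, §3.2], and Section 3 streamlines the argument given there. Following the weak limit of the nonlinear term is standard in the theory of reduced limits [7, 8]. Measuring entropy by a sum over dyadic arcs is as in [5]. Lemma 4 is a form of Kato's inequality.

We use the minimum principle and the Poisson–Jensen formula [9], Ahlfors' lemma, and the Julia–Carathéodory theorem [10]. Schauder's fixed point theorem is used only for the surjectivity in Theorem A, on which nothing else depends.

## 2. Stable convergence is tightness

### 2.1. Potentials

Let $G(z,a)=\log\left|\frac{1-\bar az}{z-a}\right|$. For $z\in\mathbb D$ and $\omega\in M$ define
$$k(z,a)=\begin{cases}G(z,a)/y(a),&a\in\mathbb D,\\[2pt] (1-|z|^2)/|z-a|^2,&a\in\mathbb T,\end{cases}\qquad U_\omega(z)=\int k(z,a)\,d\omega(a).$$
The identity $|1-\bar az|^2=|z-a|^2+(1-|z|^2)(1-|a|^2)$ and the bounds $1-1/x\le\log x\le x-1$ give
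$$\frac{(1-|z|^2)(1+|a|)}{2|1-\bar az|^2}\le k(z,a)\le\frac{(1-|z|^2)(1+|a|)}{2|z-a|^2}.\tag{1}$$
In particular, $k(z,\cdot)$ is continuous on $\overline{\mathbb D}\setminus\{z\}$, and $k(z,a)\ge y(z)/8$. Since $|1-\bar az|\le|z-a|+2\min(y(z),y(a))$, we also have
$$k(z,a)\le\frac2{|z-a|}\min\Big(1,\frac{y(z)}{y(a)}\Big).\tag{2}$$

We need three standard facts.

**(P1)** $U_\omega$ is a Green potential plus a Poisson integral. Thus it is superharmonic, satisfies $-\Delta U_\omega=2\pi\,\omega|_{\mathbb D}/y$, and has trace $\omega|_{\mathbb T}$. In particular it determines $\omega$. Also $U_{\omega_F}=-\log|\operatorname{Inn}F'|$.

**(P2)** If $U_\alpha\le U_\beta$, then $\|\alpha\|\le2\|\beta\|$. Indeed, $\int k(z,a)\,dA(z)=\frac\pi2(1+|a|)$.

**(P3)** If $\omega_n\to\omega$ weakly, then $U_{\omega_n}\to U_\omega$ in $L^1(\mathbb D)$. Conversely, if $U_{\omega_n}\to U_\omega$ in $L^1_{\rm loc}$, then $\omega_n\to\omega$ weakly.

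To check (P3), note that the functions $k(\cdot,a)$ are uniformly integrable by (2). So $a\mapsto k(\cdot,a)$ is continuous from $\overline{\mathbb D}$ to $L^1(\mathbb D)$. Hence the functions $a\mapsto\int k(z,a)f(z)\,dA(z)$, with $|f|\le1$, form a bounded equicontinuous family. Weak convergence is uniform on such a family, which gives the first claim. For the converse, $k\ge y(z)/8$ bounds the masses $\|\omega_n\|$. Every weak cluster point has potential $U_\omega$, so it equals $\omega$.

The next lemma is the classical domination principle.

**Lemma 1.** *Let $\alpha,\beta\in M$, where $\alpha$ has a locally bounded density with respect to $dA$. Let $S=\{U_\alpha\le U_\beta\}$. Then $U_{\alpha|_S}\le U_\beta$ on all of $\mathbb D$. Consequently $\alpha(S)\le2\|\beta\|$.*

*Proof.* Let $K\subset S$ be compact. The potential $U_{\alpha|_K}$ is continuous on $\overline{\mathbb D}$, zero on $\mathbb T$, harmonic off $K$, and at most $U_\beta$ on $K$. By the minimum principle in $\mathbb D\setminus K$, it is at most $U_\beta$ everywhere. Exhaust $S$ by compact sets up to an $\alpha$-null set, and apply (P2). ∎

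### 2.2. The integral equation

Put
$$g(t)=1-e^{-2t},\qquad d\Lambda=\frac2\pi\,\frac{y\,dA}{(1-|z|^2)^2}\asymp\frac{dA}{y}.$$
Let $u$ be nearly maximal with data $\omega$, and set $v=u_{\mathbb D}-u$. Ahlfors' lemma says that $\Delta u\ge4e^{2u}$ implies $u\le u_{\mathbb D}$. It applies to weak solutions because mollification preserves the differential inequality, by Jensen's inequality. Thus $v\ge0$.

Since $\Delta u_{\mathbb D}=4e^{2u_{\mathbb D}}$, (P1) shows that $U_\omega-v$ has trace zero and
$$-\Delta(U_\omega-v)=2\pi g(v)\Lambda/y\ge0 .$$
Apply the Poisson–Jensen formula on $\{|z|<r\}$ and let $r\to1$. The boundary term tends to zero, and we obtain
$$v=U_\omega-U_\tau\ge0,\qquad \tau=g(v)\Lambda .\tag{3}$$
The measure $\tau$ is finite because $k\ge y(z)/8$, and then $\|\tau\|\le2\|\omega\|$ by (P2). Conversely, by (P1), any solution $v$ of (3) gives a nearly maximal solution $u_{\mathbb D}-v$ with data $\omega$.

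**Uniqueness.** Suppose $(v_1,\tau_1)$ and $(v_2,\tau_2)$ satisfy (3) with the same $\omega$. Put $\alpha=(\tau_1-\tau_2)^+$ and $\beta=(\tau_2-\tau_1)^+$, so that $v_1-v_2=U_\beta-U_\alpha$. Since $g$ is increasing, $\alpha$ is carried by $\{v_1>v_2\}\subset\{U_\alpha\le U_\beta\}$. Lemma 1 gives $v_1\ge v_2$. By symmetry, $v_1=v_2$.

### 2.3. Tightness

In the rest of Sections 2–4, $u_n$ and $u$ are nearly maximal solutions whose data converge weakly, $\omega_n\to\omega$. The corresponding solutions of (3) are $(v_n,\tau_n)$ and $(v,\tau)$. Call $(\tau_n)$ *tight* if
$$\lim_{\eta\to0}\ \limsup_{n\to\infty}\ \tau_n\{y\le\eta\}=0 .$$
The masses $\|\tau_n\|$ are bounded, so this says exactly that no weak cluster point of $(\tau_n)$ charges $\mathbb T$.

**Lemma 2.** *$u_n\to u$ as distributions if and only if $(\tau_n)$ is tight. In that case $v_n\to v$ in $L^1(\mathbb D)$.*

*Proof.* Take any subsequence along which $\tau_n\to\tau_*$ weakly. By (P3), $v_n\to v_*:=U_\omega-U_{\tau_*}$ in $L^1(\mathbb D)$ along it. It suffices to show that $v_*=v$ if and only if $\tau_*(\mathbb T)=0$.

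We have $v_*\ge0$, and $\tau_*|_{\mathbb D}=g(v_*)\Lambda$ because $g$ is Lipschitz on $[0,\infty)$. If $\tau_*(\mathbb T)=0$, then $v_*$ solves (3), so $v_*=v$ by uniqueness. If $v_*=v$, then $U_{\tau_*}=U_\tau$, so $\tau_*=\tau$ does not charge $\mathbb T$. ∎

## 3. Korenblum convergence implies tightness

For a Beurling–Carleson set $E$, let $\rho_E(\zeta)$ be the distance from $\zeta\in\mathbb T$ to $E$ in normalized arc length. Then $\rho_E\le\operatorname{dist}(\cdot,E)$. Integrating over each complementary arc gives
$$\int_{\mathbb T}\log\frac1{\rho_E}\,dm=\kappa(E)+\log(2e).\tag{4}$$
For $0<\eta<1$ put
$$H_\eta(E)=\int_{\mathbb T}\log\Big(1+\frac\eta{\rho_E^2}\Big)dm=\int_{\mathbb T}\log(\rho_E^2+\eta)\,dm+2\kappa(E)+2\log(2e).$$
By dominated convergence, $H_\eta(E)\to0$ as $\eta\to0$. If $E_n\to E$, then $\rho_{E_n}\to\rho_E$ uniformly, so the second expression shows that $H_\eta(E_n)\to H_\eta(E)$.

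**Proposition 3.** *Let $\omega,\tau\in M$ satisfy $v:=U_\omega-U_\tau\ge0$ and $\tau\le g(v)\Lambda$. Then for every Beurling–Carleson set $E$,*
$$\tau\{y\le\eta\}\lesssim\omega(\overline{\mathbb D}\setminus K_E)+(1+\|\omega\|)\,H_\eta(E).\tag{5}$$

*Proof.* Write $\omega=\omega'+\omega''$ with $\omega'=\omega|_{K_E}$. Where $v>U_{\omega'}$ we have $U_\tau\le U_{\omega''}$. By Lemma 1, this set has $\tau$-measure at most $2\|\omega''\|$. On its complement, $\tau\le g(U_{\omega'})\Lambda$.

Let $z=(1-t)\zeta$ with $\zeta\in\mathbb T$, and let $d=\operatorname{dist}(\zeta,E)\le2$. Every $a\in K_E$ satisfies $d\le8|\zeta-a|$. This is clear if $|a|\le1/\sqrt2$, and otherwise $d\le|\zeta-a|+2y(a)\le3|\zeta-a|$.

If $t\le d/16$, it follows that $|z-a|\ge d/16$ on $K_E$, so $U_{\omega'}(z)\lesssim\|\omega\|\,t/d^2$ by (1). If $t>d/16$, then $d^2\le32t$. Since $g(x)\le\min(1,2x)$, in both cases
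$$g(U_{\omega'}(z))\lesssim(1+\|\omega\|)\,\frac t{t+d^2}.$$
Integrate over $0<t\le\eta$ against $d\Lambda\lesssim dt\,dm/t$. ∎

Now suppose $\omega_n\to\omega$ in the Korenblum topology. Given $\varepsilon>0$, take $E_n\to E$ as in the definition. By (5),
$$\limsup_{n\to\infty}\tau_n\{y\le\eta\}\lesssim\varepsilon+(1+\|\omega\|)\,H_\eta(E).$$
Letting $\eta\to0$ and then $\varepsilon\to0$ shows that $(\tau_n)$ is tight.

## 4. Tightness implies Korenblum convergence

### 4.1. Testing against a maximum

We will test (3) at many places at once. Adding the test functions would count the same part of $\tau$ many times. The positivity of $v$ lets us take their maximum instead.

**Lemma 4.** *Let $(v,\tau)$ satisfy (3). Let $\beta_1,\dots,\beta_N$ be positive measures with bounded densities and compact supports in $\mathbb D$. Put $\phi_j(a)=\int k(z,a)\,d\beta_j(z)$. Then*
$$\int\max_j\phi_j\,d\omega\le\int\max_j\phi_j\,d\tau+\sum_j\int v\,d\beta_j .$$

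*Proof.* The $\phi_j$ are continuous on $\overline{\mathbb D}$, by the proof of (P3). By Fubini's theorem, $\int\phi_j\,d(\omega-\tau)=\int v\,d\beta_j$. So the claim is equivalent to $\int\Phi\,d\tau\le\int\Phi\,d\omega$, where
$$\Phi=\sum_j\phi_j-\max_j\phi_j=\min_j\sum_{i\ne j}\phi_i .$$
Each $y\phi_i$ is the Green potential of $\beta_i$. Hence $y\Phi$ is a minimum of finitely many Green potentials. It is therefore superharmonic, and it vanishes continuously on $\mathbb T$. So it is the Green potential of a positive measure $\gamma$:
$$\Phi(a)=\int k(z,a)\,d\gamma(z),\qquad a\in\mathbb D .$$
For $a\in\mathbb T$, Fatou's lemma gives $\Phi(a)\ge\int k(z,a)\,d\gamma(z)$. Since $\tau(\mathbb T)=0$ and $U_\tau\le U_\omega$ everywhere,
$$\int\Phi\,d\tau=\int U_\tau\,d\gamma\le\int U_\omega\,d\gamma\le\int\Phi\,d\omega .\qquad∎$$

For a half-open dyadic arc $I$ with $|I|\le1/2$, put
$$T_I=\{z:\hat z\in I,\ |I|/2<y(z)\le|I|\},\qquad Q_I=\{a\in\overline{\mathbb D}:\operatorname{dist}(a,I)\le4|I|\}.$$
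The boxes $T_I$ are disjoint, and $\Lambda(T_I)\asymp|I|$. Fix $c\in[\frac18,\frac14]$, and call $I$ *light* if
$$\tau(T_I)\le c\,\Lambda(T_I).$$
The freedom in $c$ serves only to avoid ties in §4.3. Put $R_\eta(\tau)=\int\min(1,\eta/y)\,d\tau$, and note that
$$\tau\{y\le\eta\}\le R_\eta(\tau)\le\tau\{y\le\sqrt\eta\}+\sqrt\eta\,\|\tau\|.\tag{6}$$

**Proposition 5.** *For $0<\eta\le1/2$,*
$$\omega\Big(\bigcup\{Q_I: I\text{ light},\ |I|\le\eta\}\Big)\lesssim R_\eta(\tau).$$

*Proof.* For a light arc $I$, let $\beta_I$ be the restriction of $\Lambda$ to $\{z\in T_I:g(v(z))\le\frac12\}$. By Chebyshev's inequality, $\|\beta_I\|\ge\frac12\Lambda(T_I)\gtrsim|I|$. Put $\phi_I(a)=\int k(z,a)\,d\beta_I(z)$. We have three estimates.

- $\int v\,d\beta_I\le\tau(T_I)$. Indeed $g'=2(1-g)$, so $v\le g(v)$ wherever $g(v)\le\frac12$.
- $\phi_I\gtrsim1$ on $Q_I$. Indeed, for $z\in T_I$ and $a\in Q_I$ we have $|1-\bar az|\lesssim|I|$, so $k(z,a)\gtrsim1/|I|$ by (1).
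- $\phi_I\lesssim\min(1,|I|/y)$ on $\overline{\mathbb D}$. This follows from (2), because $d\Lambda\asymp dA/|I|$ on $T_I$ and $\int_{T_I}|z-a|^{-1}dA(z)\lesssim|I|$ for every $a$.

For any finite family of light arcs of length at most $\eta$, Lemma 4 now gives
$$\omega\Big(\bigcup_I Q_I\Big)\lesssim\int\max_I\phi_I\,d\omega\lesssim R_\eta(\tau)+\sum_I\tau(T_I)\le2R_\eta(\tau).$$
Let the finite family increase to the whole family. ∎

### 4.2. The Beurling–Carleson set

Fix $\eta\in\{\frac12,\frac14,\frac18,\dots\}$, and consider only dyadic arcs of length at most $\eta$. Let $\mathcal L$ be the family of maximal light arcs. Let $\mathcal H$ be the family of arcs not contained in any member of $\mathcal L$. Define
$$E=\mathbb T\setminus\bigcup_{J\in\mathcal L}\operatorname{int}J .$$
No arc of $\mathcal H$ is light, so $|I|\lesssim\tau(T_I)$ for $I\in\mathcal H$. Hence
$$\sum_{I\in\mathcal H,\ |I|\le s}|I|\lesssim\tau\{y\le s\},\qquad 0<s\le\eta.\tag{7}$$

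A point outside $\bigcup\mathcal L$ lies in infinitely many arcs of $\mathcal H$. By (7), such points form a null set, so $m(E)=0$. A point of $J\in\mathcal L$ lies in exactly $\log_2(\eta/|J|)$ arcs of $\mathcal H$. Integrating this count gives
$$\kappa(E)=\log\frac1\eta+(\log2)\sum_{I\in\mathcal H}|I|<\infty.\tag{8}$$
Thus $E$ is a Beurling–Carleson set.

If $a\notin K_E$, then $\hat a$ lies in some $J\in\mathcal L$, and
$$\operatorname{dist}(a,J)\le y(a)<\operatorname{dist}(\hat a,E)\le\pi|J|.$$
So $a\in Q_J$, and Proposition 5 yields
$$\omega(\overline{\mathbb D}\setminus K_E)\lesssim R_\eta(\tau).\tag{9}$$
Since $K_E\cap\mathbb T=E$ and $R_\eta(\tau)\to0$ as $\eta\to0$, the data of every nearly maximal solution lie in $M_{BC}$.

### 4.3. Convergence of the sets

Assume that $(\tau_n)$ is tight. By Lemma 2, $\tau_n(T_I)\to\tau(T_I)$ for every $I$. Choose $c$ different from the countably many ratios $\tau(T_I)/\Lambda(T_I)$. Then, for each fixed $I$ and all large $n$, the arc $I$ is light for $\tau_n$ exactly when it is light for $\tau$.

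Let $\varepsilon>0$. Apply §4.2 to $\tau_n$ and $\tau$ with the same $c$ and $\eta$, obtaining $\mathcal L_n,\mathcal H_n,E_n$ and $\mathcal L,\mathcal H,E$. By (6), (9) and tightness, we can fix $\eta$ so small that
$$\omega_n(\overline{\mathbb D}\setminus K_{E_n})<\varepsilon\quad\text{for all large }n .$$

Now fix $0<s<\eta$. Only finitely many dyadic arcs are longer than $s$. So for large $n$, the families $\mathcal L_n$ and $\mathcal L$ contain the same arcs longer than $s$, and so do $\mathcal H_n$ and $\mathcal H$. It follows, using (7) and (8) for the second bound, that
$$\sup_{\mathbb T}|\rho_{E_n}-\rho_E|\le s,\qquad|\kappa(E_n)-\kappa(E)|\lesssim(\tau_n+\tau)\{y\le s\}.$$
Let $n\to\infty$ and then $s\to0$. By tightness, $E_n\to E$. Hence $\omega_n\to\omega$ in the Korenblum topology.

Together with Sections 2 and 3, this proves Theorem A apart from surjectivity, which is proved in Section 6.

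**Remark.** In places, [1] also asks that the retained parts of the $\omega_n$ converge weakly. The construction gives this too. For each dyadic $J$, fix a continuous $\chi_J:\overline{\mathbb D}\to[0,1]$ that equals $1$ where $\operatorname{dist}(a,J)\le\pi|J|$ and vanishes off $Q_J$. Put
$$\nu_n=\Big(1-\sup_{J\in\mathcal L_n}\chi_J\Big)\omega_n,$$
and define $\nu$ likewise. Then $\nu_n\le\omega_n$ is carried by $K_{E_n}$. Proposition 5 gives $\|\omega_n-\nu_n\|\lesssim R_\eta(\tau_n)$ and $\|\omega-\nu\|\lesssim R_\eta(\tau)$. Omitting the arcs with $|J|\le s$ from the supremum changes $\nu_n$ by $O(R_s(\tau_n))$ in norm, and similarly for $\nu$. The remaining factor is continuous, and for large $n$ it is the same for $\nu_n$ and $\nu$. Hence $\nu_n\to\nu$ weakly.

## 5. Inner functions: proof of Theorem B

For a nonconstant holomorphic map $F:\mathbb D\to\mathbb D$, put
$$u_F=\log\frac{|F'|}{1-|F|^2}.$$
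Direct computation gives $\Delta u_F=4e^{2u_F}+2\pi\sum_{F'(a)=0}\delta_a$. Also, $u_{F_1}=u_{F_2}$ if and only if $F_2=T\circ F_1$ for some $T\in\operatorname{Aut}(\mathbb D)$. For the "only if" part, a local branch of $F_2\circ F_1^{-1}$ is a holomorphic hyperbolic isometry, hence the restriction of an automorphism.

**Step 1: if $F\in\mathscr J$, then $u_F$ is nearly maximal with data $\omega_F$** (compare [2, §3]).

We may assume $F(0)=0$. At almost every $\zeta\in\mathbb T$, both $F$ and $F'$ have finite nontangential limits and $|F(\zeta)|=1$. At such a point, the Julia–Carathéodory theorem gives
$$\lim_{r\to1}\frac{1-|F(r\zeta)|}{1-r}=|F'(\zeta)|,\qquad\frac{1-|F(r\zeta)|}{1+|F(r\zeta)|}\le|F'(\zeta)|\,\frac{1-r}{1+r}.$$
Let $L=\log\frac{1-|F|^2}{1-|z|^2}$. Since $|F(r\zeta)|\le r$, we get $0\le L(r\zeta)\le\log|F'(\zeta)|$. By dominated convergence, $L(r\,\cdot)\to\log|F'|$ in $L^1(m)$. The Poisson integral $\log|\operatorname{Out}F'|$ has the same limit in $L^1(m)$. Therefore
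$$u_{\mathbb D}-u_F=U_{\omega_F}+\big(L-\log|\operatorname{Out}F'|\big)$$
has trace $\omega_F|_{\mathbb T}$, as required.

By §4.2, $\omega_F\in M_{BC}$. By uniqueness, $F\mapsto\omega_F$ is injective on $\mathscr J/\operatorname{Aut}(\mathbb D)$.

In the next two steps we use a standard consequence of Hurwitz's theorem: if holomorphic functions $f_n$ converge locally uniformly to $f\not\equiv0$, then $\log|f_n|\to\log|f|$ in $L^1_{\rm loc}$.

**Step 2: continuity.** Suppose $F_n\to F$ stably. Then $u_{F_n}\to u_F$ and $U_{\omega_{F_n}}\to U_{\omega_F}$ in $L^1_{\rm loc}$. By (P3), $\omega_{F_n}\to\omega_F$ weakly. By Theorem A, the convergence holds in the Korenblum topology.

**Step 3: continuity of the inverse.** Suppose $\omega_{F_n}\to\omega_F$ in the Korenblum topology. By Section 3 and Lemma 2, $u_{F_n}\to u_F$ in $L^1(\mathbb D)$.

Fix $z_0$ with $F'(z_0)\ne0$. Choose representatives with $F_n(z_0)=F(z_0)=0$, $F_n'(z_0)\ge0$ and $F'(z_0)>0$. Any locally uniform subsequential limit $F_*$ of $(F_n)$ maps $\mathbb D$ into $\mathbb D$ and satisfies $|F_*'|/(1-|F_*|^2)=e^{u_F}$. The normalization forces $F_*=F$. Hence $F_n\to F$ locally uniformly.

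By (P3), the harmonic functions
$$\log|\operatorname{Out}F_n'|=\log|F_n'|+U_{\omega_{F_n}}$$
converge to $\log|\operatorname{Out}F'|$ in $L^1_{\rm loc}$, and therefore locally uniformly. The outer factors are positive at $0$, so $\operatorname{Out}F_n'\to\operatorname{Out}F'$. Dividing gives $\operatorname{Inn}F_n'\to\operatorname{Inn}F'$. This proves Theorem B. ∎

## 6. Surjectivity in Theorem A

This existence statement is known [1, Theorem 1.3]. We include a proof so that Theorem A is self-contained.

Let $\omega\in M_{BC}$, and let $\Lambda_n$ be the restriction of $\Lambda$ to $\{y\ge1/n\}$. The set $\{\alpha\in M:\alpha\le\Lambda_n\}$ is convex and weakly compact. By (P3), the map
$$\alpha\mapsto g\big((U_\omega-U_\alpha)^+\big)\Lambda_n$$
is a continuous self-map of this set. By the Schauder–Tychonoff theorem, it has a fixed point $\tau_n$. This measure is carried by $\{U_{\tau_n}\le U_\omega\}$, so Lemma 1 gives
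$$v_n:=U_\omega-U_{\tau_n}\ge0,\qquad\tau_n=g(v_n)\Lambda_n,\qquad\|\tau_n\|\le2\|\omega\|.$$

By (4), a finite union of Beurling–Carleson sets is again one. Adding finitely many points to $E$ makes $K_E$ contain any given compact subset of $\mathbb D$. So for each $\varepsilon>0$ there is a Beurling–Carleson set $E$ with $\omega(\overline{\mathbb D}\setminus K_E)<\varepsilon$. By Proposition 3, $(\tau_n)$ is tight.

Pass to a subsequence with $\tau_n\to\tau$ weakly. Then $\tau(\mathbb T)=0$, and $v_n\to v:=U_\omega-U_\tau\ge0$ in $L^1(\mathbb D)$. Hence $\tau=g(v)\Lambda$. Thus $v$ solves (3), and $u_{\mathbb D}-v$ is a nearly maximal solution with data $\omega$. ∎
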